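# Splitting law for high-power solitons in the saturable discrete NLS equation with a point impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the collision of a high-power soliton with a point impurity in the discrete nonlinear Schrödinger equation with saturable nonlinearity. For every thrust $q\in(0,\pi)$, and for attractive and repulsive impurities alike, we prove that the transmitted fraction tends to $v^2/(v^2+\alpha^2)$ as the soliton width $W$ grows. Here $v=2C\sin q$, $C$ is the coupling and $\alpha$ is the impurity strength. The trapped fraction tends to zero. Equal splitting occurs at $|\alpha|=v$, which corrects a previously proposed threshold. For almost every thrust the error is $O(W^{-1/9+\eta})$ for any $\eta>0$, and the law remains asymptotically exact up to times $W^{27/25-\eta}$. We also find an explicit thrust, of order $1/W$, below which a repulsive or weakly attractive impurity never splits a high-power ground state into two separated halves.

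## I. Introduction

Light in an array of coupled waveguides is described by the discrete nonlinear Schrödinger (DNLS) equation, whose solitons result from a balance between diffraction and self-focusing [1]. In photorefractive media the nonlinearity saturates. Solitons of the resulting saturable (SDNLS) equation broaden as their power becomes large, and they are unusually mobile [2–4]. Similar broad, sharply bounded profiles are known in continuous saturable media [5]. Rigorous results on moving DNLS solitons, such as Ref. [6], mostly concern the continuum limit, where the amplitude per site is small.

The interaction of solitons with impurities is best understood for the continuous cubic equation. Slow solitons may be captured [7]. Fast ones split according to the linear transmission coefficient, as proved by Holmer, Marzuola and Zworski for repulsive impurities [8] and by Datchev and Holmer for attractive ones [9]. Those proofs compare the solution with the linear flow during a very short collision, and they cover times logarithmic in the velocity. At low velocity, energy conservation restricts the possible splitting ratios [10,11]. For the cubic lattice, numerical and approximate descriptions are given in Refs. [12,13].

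The saturable lattice was studied by Tsoplefack, Palmero, Cuevas-Maraver, Provata and Frantzeskakis [14]. Simulating a soliton with frequency near the linear band, they observed splitting, accompanied by trapping when the impurity is attractive. They proposed the equal splitting condition $|\alpha_c|=v\sqrt{2C}$ for fast solitons, and they left the scattering of high-power solitons as an open problem.

The present work addresses that problem analytically. We know of no earlier proof of a splitting law for lattice solitons of large amplitude. The mechanism of Refs. [8,9] is unavailable, because the lattice velocity is bounded and the collision becomes longer as the power grows. Direct comparison with the linear flow gives only a logarithmically small error, for little more than one collision time. We go beyond it by showing that the nonlinearity does little work, and that it causes little backscattering at incommensurate thrusts.

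Section II introduces the model and the properties of high-power solitons. Section III states and proves the splitting law, and then treats slow solitons. Section IV summarizes the results and their limitations.

## II. The model and its soliton solutions

### A. Model setup

We consider
$$
i\dot\psi_n+C(\Delta\psi)_n-\frac{\gamma\psi_n}{1+|\psi_n|^2}+\alpha\delta_{n,0}\psi_n=0,\qquad n\in\mathbb Z, \tag{1}
$$
where $(\Delta\psi)_n=\psi_{n+1}+\psi_{n-1}-2\psi_n$. The impurity is attractive for $\alpha>0$. Rescaling time, we set $C=1$. We fix $\gamma>0$ and $\alpha_0>2$, and assume $|\alpha|\le\alpha_0$.

Write Eq. (1) as $i\dot\psi=\mathcal L\psi+S$, with $\mathcal L=-\Delta-\alpha\delta_{n,0}$ and $S_n=\gamma\psi_n/(1+|\psi_n|^2)$. Then
$$
|S_n|\le\gamma|\psi_n|,\qquad |S_n|\le\frac{2\gamma}{1+|\psi_n|}. \tag{2}
$$
The nonlinearity is globally Lipschitz, so solutions in $\ell^2$ are global. With $\|\cdot\|$ the $\ell^2$ norm and $(\nabla\psi)_n=\psi_{n+1}-\psi_n$, they conserve the power $P=\|\psi\|^2$ and the Hamiltonian
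$$
H=\|\nabla\psi\|^2+U-\alpha|\psi_0|^2,\qquad U=\gamma\sum_n\log(1+|\psi_n|^2).
$$
We write $X\lesssim Y$ for $X\le cY$, with $c$ depending only on $\gamma$ and $\alpha_0$. We write $X\asymp Y$ when this holds in both directions.

### B. Stationary and moving solitons

For $\alpha=0$, stationary states $\phi_ne^{-i\omega t}$ satisfy
$$
\Delta\phi+\omega\phi=f(\phi),\qquad f(x)=\frac{\gamma x}{1+x^2}. \tag{3}
$$
By a *soliton* we mean a positive $\ell^2$ solution that is nondecreasing for $n\le0$ and nonincreasing for $n\ge0$. This includes on-site and inter-site states. We use $W=\omega^{-1/2}$ as the width, and always assume that $W$ is large.

**Lemma 1.** *There are constants $c_0\ge10$ and $0<\kappa\le1$ such that every soliton satisfies*
$$
P\asymp W^3\log W,\qquad \|\nabla\phi\|^2\le P/W^2,\qquad \phi_n\lesssim e^{-\kappa(|n|-c_0W)}\quad(|n|\ge c_0W). \tag{4}
$$

*Proof.* Multiplying Eq. (3) by $\phi$ and summing gives the gradient bound. For the rest it suffices to consider $n\le0$.

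Equation (3) gives $\phi_{n\pm1}\le(2+\gamma)\phi_n$, so neighboring values are comparable. Set $\mathcal E_n=(\phi_{n+1}-\phi_n)^2+\omega\phi_n\phi_{n+1}$. For $n\le-1$,
$$
\mathcal E_n-\mathcal E_{n-1}=(\phi_{n+1}-\phi_{n-1})f(\phi_n)\asymp\int_{\phi_{n-1}}^{\phi_{n+1}}f(x)\,dx .
$$
Summation yields $\mathcal E_n\asymp\log(1+\phi_n^2)$.

Let $A=\phi_0$. At the maximum, $(A-\phi_1)+(A-\phi_{-1})=\omega A-f(A)\ge0$. Hence $1+A^2\ge\gamma W^2$ and $\mathcal E_{-1}\asymp\omega A^2$. It follows that $A^2\asymp W^2\log W$. All increments of $\phi$ are therefore $O(A/W)$, which gives $P\gtrsim WA^2$.

We now count sites in three ranges.

- Where $\phi_n^2\ge2\gamma W^2$, we have $-\Delta\phi\ge\omega\phi/2$. If there are $M$ such sites, pairing with the lowest Dirichlet eigenvector on them gives $2-2\cos\frac{\pi}{M+1}\ge\omega/2$. Thus $M\lesssim W$.
- Where $x_0\le\phi_n\le\sqrt{2\gamma}\,W$, the term $\omega\phi_n\phi_{n+1}$ is bounded. For a large enough constant $x_0$, the estimate on $\mathcal E_n$ gives $\phi_{n+1}-\phi_n\ge1$. There are again $O(W)$ such sites.
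- Where $\phi_n\le x_0$, we have $\phi_{n+1}-\phi_n\ge(\Delta\phi)_n\gtrsim\phi_n$, which gives exponential decay.

This proves the tail bound and $P\lesssim WA^2$. ∎

Solitons with arbitrarily large $W$ exist, namely the *ground states*, which minimize $H$ at fixed large $P$ and $\alpha=0$. We recall the standard argument.

Half a sine wave on $M$ sites has $H\le\pi^2P/M^2+\gamma M\log(1+2P/M)$. Optimizing over $M$ gives
$$
\inf H\le(1+o(1))\,e_P,\qquad e_P=\left(3\pi^2\gamma^2P\log^2P\right)^{1/3}. \tag{5}
$$
By rearrangement [15], a minimizing sequence can be taken nonnegative and single-humped. Then $\phi_n^2\le P/(|n|+1)$, so a subsequence converges in $\ell^4$. The functional
$$
H-\gamma\|\phi\|^2=\|\nabla\phi\|^2-\gamma\sum_n[\phi_n^2-\log(1+\phi_n^2)]
$$
is lower semicontinuous along this subsequence, and its infimum is negative by (5). If the limit had power below $P$, scaling it up would lower the functional further. The limit is therefore a minimizer. It solves Eq. (3), is positive, and obeys $\omega P\le H$. Thus $\omega\to0$ as $P\to\infty$.

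As in Ref. [14], the soliton is set in motion by a thrust:
$$
\psi_n(0)=\phi_{n-n_0}e^{iq(n-n_0)},\qquad 0<q<\pi,\qquad n_0\le-2c_0W. \tag{6}
$$
We put $v=2\sin q$ and $E=2-2\cos q$. By (4), the initial velocity of the center of mass is $v[1+O(W^{-2})]$.

## III. Interaction of solitons with impurities

The reflection, transmission and trapping coefficients at time $t$ are
$$
R=\frac1P\sum_{n<-\delta}|\psi_n|^2,\qquad T=\frac1P\sum_{n>\delta}|\psi_n|^2,\qquad L=1-R-T,
$$
where $0\le\delta\le W$.

In Secs. III A–D, the symbols $\lesssim$ and $O(\cdot)$ may also contain a factor $v^{-p}$, with $p$ an absolute constant. This factor comes from finitely many divisions by $v$ and is irrelevant at fixed $q$.

### A. The splitting law and equal splitting

Choose an observation time $D\ge|n_0|$ and an integer $K\ge1$. Define
$$
T_0=\frac{v^2}{v^2+\alpha^2},\qquad \Lambda_K=1+\sum_{j=1}^{K-1}\frac1{|\sin jq|},
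$$
$$
\varepsilon=\Big(\frac DW\Big)^{3/2}\left[\frac1{K\sqrt{\log W}}+\frac{\sqrt{\Lambda_K}}{D^{1/6}}\right]. \tag{7}
$$

**Theorem 1.** *Let $\psi$ solve Eqs. (1) and (6). Then, for $2|n_0|/v\le t\le D$,*
$$
T=T_0+O(\varepsilon),\qquad R=1-T_0+O(\varepsilon),\qquad L=O(\varepsilon). \tag{8}
$$
*More precisely, let $h\in C^2(\mathbb R)$ vanish on $(-\infty,0]$ and satisfy $|h|,|h'|,|h''|\le1$. Put*
$$
\Phi_\pm(t)=\frac1P\sum_m h\Big(\pm\frac{m+n_0+vt}{W}\Big)\phi_m^2 .
$$
*Then, for all $0\le t\le D$,*
$$
\begin{aligned}
P^{-1}\sum_nh(n/W)|\psi_n(t)|^2&=T_0\Phi_+(t)+O(\varepsilon),\\
P^{-1}\sum_nh(-n/W)|\psi_n(t)|^2&=(1-T_0)\Phi_+(t)+\Phi_-(t)+O(\varepsilon).
\end{aligned} \tag{9}
$$

Thus, at the scale $W$, the outgoing density consists of two copies of the incoming profile, the reflected one mirrored. They have weights $T_0$ and $1-T_0$ and velocities $\pm v$. Three choices of $K$ are of interest.

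*(i) Every thrust.* Taking $K=1$ and $D=O(W)$ gives $\varepsilon\lesssim(\log W)^{-1/2}$.

*(ii) Incommensurate thrusts.* Suppose $|\sin jq|\ge c_qj^{-\nu}$ for all $j\ge1$. The points $jq$ with $0\le j<K$ are then separated modulo $\pi$ by at least $c_qK^{-\nu}$, so $\Lambda_K\lesssim c_q^{-1}K^\nu\log 2K$. Taking $K=\lceil D^{1/(6+3\nu)}\rceil$ gives
$$
\varepsilon\lesssim c_q^{-1/2}\,(D/W)^{3/2}D^{-1/(6+3\nu)}\sqrt{\log D}.
$$
By the Borel–Cantelli lemma, almost every $q$ admits every $\nu>1$. For such $q$ and any $\eta>0$, the error is $O(W^{-1/9+\eta})$ when $D=O(W)$. It tends to zero for $D\le W^{27/25-\eta}$, that is, over a polynomially large number of collision times.

Every rational $q$ admits $\nu=7$, since the irrationality exponent of $\pi$ is below $7.11$ [16]. A recent preprint [17] proves that this exponent is $2$, which allows every $\nu>1$.

*(iii) Small thrusts.* Take $K=\lceil W^{1/12}\rceil$. Outside a set of thrusts of measure $O(W^{-1/12})$, we have $|\sin jq|\ge K^{-2}$ for $1\le j<K$. There $\varepsilon\lesssim(D/W)^{3/2}W^{-1/12}\sqrt{\log W}$. Now let $|n_0|$ be of order $W$ and $D$ of order $W/v$. The law then holds for most thrusts down to $q=W^{-\beta}$, for some absolute $\beta>0$. This includes solitons whose kinetic energy per unit power is far below the depth $\gamma$ of the self-induced well.

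We turn to equal splitting. At fixed $q$ and $t$, the difference $T-R$ is continuous in $\alpha$ and equals $(v^2-\alpha^2)/(v^2+\alpha^2)+O(\varepsilon)$. For small $\varepsilon$ it therefore vanishes for a repulsive and for an attractive impurity. Restoring $C$, every zero in the admissible range of $\alpha$ satisfies
$$
|\alpha_c|=2C\sin q+O(\varepsilon). \tag{10}
$$
The threshold is the velocity itself, without the factor $\sqrt{2C}$ proposed in Ref. [14].

The difference can be traced to the continuum comparison. With lattice spacing $\Delta x$, the term $\alpha\delta_{n,0}$ represents $\alpha\,\Delta x\,\delta(x)$. The continuum condition is therefore $|\alpha|\Delta x=v\Delta x$. The two equal splitting examples of Ref. [14] have $|\alpha|/v\approx0.89$ and $0.88$. Both are closer to $1$ than to $\sqrt2$, although they lie outside our asymptotic regime.

### B. Concentration of the spectrum

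We now prove Theorem 1. It is trivial if $\varepsilon>1$, so assume $\varepsilon\le1$. Since $\Lambda_K\ge K$, this implies $D\le W^{9/8}$ and $K\le D^{1/3}$. Put
$$
Z=D^{7/6}(\log W)^{2/3}.
$$
Substituting $P\asymp W^3\log W$ gives
$$
\frac{D^{3/2}}K\lesssim\varepsilon\sqrt P,\qquad Z^2\le\Lambda_KD^{3/2}Z\lesssim\varepsilon^2P,\qquad \frac{\sqrt P}{W}\lesssim Z,\qquad\frac{DZ}W\lesssim\varepsilon\sqrt P. \tag{11}
$$
The last inequality uses $D^{5/6}(\log W)^{1/6}\le W$.

First we confine the solution. Only the hopping term contributes to the time derivative of $\sum e^{\kappa|n|}|\psi_n|^2$. Gronwall's inequality, applied to truncated weights, therefore bounds this sum by $e^{cD}$ for $t\le D+1$. Hence there is $N=O(D)$ such that
$$
\sum_{|n|>N}|\psi_n|\le P^{-1},\qquad\text{and consequently}\qquad\|S\|\lesssim\sqrt D. \tag{12}
$$

Duhamel's formula now gives $\|\psi(t)-e^{-it\mathcal L}\psi(0)\|\lesssim D^{3/2}$. This is the direct estimate mentioned in the Introduction. It is useless once $D\gg W(\log W)^{1/3}$.

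To improve on it, we use that the nonlinearity acts only where the field is small, and that a rapidly accelerating field cannot stay small. This is expressed by a sublevel estimate of van der Corput type.

**Lemma 2.** *If $Q$ is a complex polynomial of degree at most $d$, and $|Q''|\le M$ on $[0,1]$, then*
$$
\int_0^1\frac{|Q''|}{1+|Q|}\,ds\lesssim d\sqrt M .
$$

*Proof.* Treating real and imaginary parts separately, we may assume that $Q$ is real and $Q''\not\equiv0$. Divide $[0,1]$ into at most $3d$ intervals on which $Q$, $Q'$ and $Q''$ keep their signs. On one such interval, let $s_0$ be the endpoint where $|Q|$ is smaller. Then
$$
|Q(s)|\ge\Big|\int_{s_0}^sQ'\Big|\ge\frac1M\Big|\int_{s_0}^sQ'Q''\Big|\ge\frac{[Q'(s)-Q'(s_0)]^2}{2M}.
$$
Substituting $x=|Q'(s)-Q'(s_0)|$, the integral over this interval is at most
$$
\int_0^\infty\frac{dx}{1+x^2/2M}=\pi\sqrt{M/2}.\qquad∎
$$

Let $G=\mathcal L-E$ and $z=G\psi$. The norm of $z$ measures the spread of the spectrum around the carrier frequency.

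**Lemma 3.** *For $0\le t\le D$, we have $\|z(t)\|\lesssim Z$.*

*Proof.* By (4) and (6), $\|z(0)\|\lesssim\|\nabla\phi\|+1\lesssim D$. Moreover,
$$
\frac d{dt}\|z\|^2=2\,\mathrm{Im}\sum_n\overline{(G^2\psi)_n}\,S_n. \tag{13}
$$

Fix $t_0\le D$, and put $u(s)=e^{iEs}\psi(t_0+s)$ for $0\le s\le1$. Both $G$ and $S$ are bounded in the $\ell^\infty$ sense, so Duhamel's formula gives $u(s)=e^{-isG}u(0)+O(1)$ in $\ell^\infty$. Let
$$
Q(s)=\sum_{j=0}^d\frac{(-isG)^j}{j!}\,u(0),\qquad d=\lceil c\log W\rceil .
$$
Since $\|u(0)\|_\infty\le\sqrt P$, a sufficiently large $c$ ensures that, uniformly in $n$ and $s$,
$$
u_n=Q_n+O(1),\qquad (G^2u)_n=-Q_n''+O(1).
$$
Furthermore,
$$
|Q_n''|\le M_n:=\sum_{j\ge0}\frac{|(G^{j+2}u(0))_n|}{j!},\qquad \|M\|\lesssim\|z(t_0)\| .
$$

By (2), the $n$th summand in (13) has modulus $\lesssim1+|Q_n''|/(1+|Q_n|)$. Apply Lemma 2 for $|n|\le N$ and (12) for $|n|>N$. The variation of $\|z\|^2$ on $[t_0,t_0+1]$ is then
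$$
\lesssim D+d\sum_{|n|\le N}\sqrt{M_n}\lesssim D+d\,D^{3/4}\|z(t_0)\|^{1/2},
$$
by Hölder's inequality.

Summing over unit intervals, $Z_*=\sup_{t\le D}\|z\|$ satisfies $Z_*^2\lesssim D^2+dD^{7/4}Z_*^{1/2}$. Hence $Z_*\lesssim Z$. ∎

We also need to control the field at the impurity site. For this we filter out the linear impurity mode, using
$$
g(\lambda)=\frac{4+\alpha^2-(\lambda-2)^2}{v^2+\alpha^2},\qquad \Psi=g(\mathcal L)\psi,\qquad F=g(\mathcal L)S,\qquad y=G\Psi=g(\mathcal L)z .
$$
Since $g(E)=1$, Lemma 3 gives
$$
i\dot\Psi=E\Psi+y+F,\qquad\|\Psi-\psi\|+\|y\|\lesssim Z. \tag{14}
$$

**Lemma 4.** $\displaystyle\int_0^D|y_0|^2dt\lesssim D^{3/2}Z$.

*Proof.* At $\lambda=2-2\cos k$, the boundary value of the Green function of $\mathcal L$ at the origin is $-(\alpha+2i\sin k)^{-1}$. The spectral measure of the site $0$ therefore has density
$$
\varrho(\lambda)=\frac{2\sin k}{\pi(4\sin^2k+\alpha^2)}
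$$
on $(0,4)$. Its only other part, present if $\alpha\ne0$, is an atom at a root of $(\lambda-2)^2=4+\alpha^2$.

The polynomial $g$ vanishes at that atom. On the band, $g=(4\sin^2k+\alpha^2)/(v^2+\alpha^2)$, so $g^2\varrho\lesssim1$. The spectral theorem and Plancherel's identity give the Kato smoothing estimate [18]
$$
\int_{\mathbb R}\big|(g(\mathcal L)e^{-it\mathcal L}x)_0\big|^2dt\le2\pi\sup(g^2\varrho)\,\|x\|^2\lesssim\|x\|^2 .
$$

Now $i\dot z=\mathcal Lz+GS$, with $\|GS\|\lesssim\sqrt D$. On a time interval of length $\ell$, Duhamel's formula and Minkowski's inequality give $\|y_0\|_{L^2}\lesssim Z+\ell\sqrt D$. Choose $\ell=Z/\sqrt D\le D$, square, and sum over the $O(D/\ell)$ intervals. ∎

### C. Right- and left-moving waves

Introduce the usual transfer-matrix amplitudes
$$
a_n=\frac{\Psi_{n+1}-e^{-iq}\Psi_n}{iv},\qquad b_n=\frac{e^{iq}\Psi_n-\Psi_{n+1}}{iv}.
$$
They satisfy $\Psi_n=a_n+b_n$ and $\Psi_{n+1}=e^{iq}a_n+e^{-iq}b_n$. Define $F^a$ and $F^b$ from $F$ by the same formulas. The definition of $y$ gives
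$$
a_n-e^{iq}a_{n-1}=-(b_n-e^{-iq}b_{n-1})=\frac iv\,(y_n+\alpha\delta_{n,0}\Psi_0). \tag{15}
$$
By (4), (6) and (14), initially
$$
\|b(0)\|+\|a(0)-\psi(0)\|\lesssim Z. \tag{16}
$$

Equation (14) yields the balance law
$$
\frac d{dt}|a_n|^2=J_n^+-J_{n+1}^-+2\,\mathrm{Im}(\bar a_nF_n^a), \tag{17}
$$
where
$$
J_n^+=v|a_n|^2+\frac2v\mathrm{Re}(e^{-iq}\bar a_ny_n),\qquad J_{n+1}^-=v|a_n|^2+\frac2v\mathrm{Re}(\bar a_ny_{n+1}).
$$
Substituting (15) shows that $J_n^+=J_n^-$ for $n\ne0$. The same formulas hold for $b$, with $(q,v)$ replaced by $(-q,-v)$.

Away from the impurity, the power in each direction therefore changes only through the last term of (17). This term could be large if the nodes of a standing wave fell on a positive fraction of the sites, forming a self-induced Bragg grating. The next lemma shows that incommensurability prevents this.

**Lemma 5.** *Let $w=a$ or $b$, and let $\Omega=\{n\ge0\}$ or $\{n\le-1\}$. Then, for $0\le t\le D$,*
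$$
\sum_{n\in\Omega}|w_n||F_n^w|\lesssim\sqrt D\left(\frac{\|w\|_{\ell^2(\Omega)}}K+\Lambda_KZ\right).
$$

*Proof.* Since $g$ is quadratic, the left side is $\lesssim\sum_m|S_m|w_m^*$, where
$$
w_m^*=\sum_{n\in\Omega,\ |n-m|\le3}|w_n| .
$$
Sites with $|m|\le10$ contribute $O(\|w\|_{\ell^2(\Omega)})$, which is admissible because $K\le\sqrt D$. Sites with $|m|>N$ contribute $O(1)$.

Cover the remaining sites of $\Omega$ by $O(D/K)$ disjoint blocks $B\subset\Omega\cap\{|m|>10\}$, each made of $K$ consecutive sites. Let $\rho_B$ be the sum of $|z_n|+|y_n|$ over sites within distance $10$ of $B$. By Cauchy–Schwarz, $\sum_B\rho_B\lesssim\sqrt D\,Z$.

Let $m_*$ minimize $|\psi_m|$ in $B$, and put $r=|\psi_{m_*}|+|\psi_{m_*+1}|$. Away from the origin,
$$
\psi_{n+1}+\psi_{n-1}-2\cos q\,\psi_n=-z_n .
$$
Variation of constants gives, for $m_*+j$ within distance $10$ of $B$,
$$
\Big|\psi_{m_*+j}-\frac{\sin jq}{\sin q}\,\psi_{m_*+1}\Big|\lesssim|\psi_{m_*}|+\rho_B .
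$$
This has two consequences for $m=m_*+j\in B$. First, $w_m^*\lesssim r+\rho_B$. Second, the minimality of $|\psi_{m_*}|$ gives $r|\sin jq|\lesssim|\psi_m|+\rho_B$. For $j\ne0$, Eq. (2) then yields
$$
|S_m|w_m^*\lesssim\frac{r+\rho_B}{1+|\psi_m|}\lesssim\frac{1+\rho_B}{|\sin jq|}.
$$
These sites together contribute $O((1+\rho_B)\Lambda_K)$.

For the one remaining site, Eq. (15) gives $\big||w_n|-|w_{n-1}|\big|\le|y_n|/v$ near $B$. Hence
$$
|S_{m_*}|w_{m_*}^*\lesssim\frac1K\sum_{n\in B}|w_n|+\rho_B .
$$
Sum over the blocks, and use Cauchy–Schwarz and $\sqrt D\le Z$. ∎

### D. Proof of the splitting law

*Step 1: almost nothing arrives from the right.* Let $Y=\sup_{t\le D}\|b\|_{\ell^2(n\ge0)}$. Sum the balance law for $b$ over $n\ge0$. The boundary flux is at most $-\frac v2|b_0|^2+O(|y_0|^2)$. Using (16), Lemmas 4 and 5, and (11), we obtain
$$
Y^2+\int_0^D|b_0|^2dt\lesssim Z^2+D^{3/2}\Big(\frac YK+\Lambda_KZ\Big)\lesssim\varepsilon^2P+\varepsilon\sqrt P\,Y .
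$$
Therefore
$$
Y^2+\int_0^D\big(|b_0|^2+|y_0|^2\big)\,dt\lesssim\varepsilon^2P. \tag{18}
$$
The same computation for $a$ on $n\le-1$ gives $\int_0^D|a_{-1}|^2dt\lesssim P$.

*Step 2: scattering at the impurity.* Combine Eq. (15) at $n=0$ with $\Psi_0=a_0+b_0$. With $\tau=v/(v-i\alpha)$,
$$
\begin{aligned}
a_0&=\tau e^{iq}a_{-1}+O(|b_0|+|y_0|),\\
b_{-1}&=(\tau-1)e^{2iq}a_{-1}+O(|b_0|+|y_0|).
\end{aligned}
$$
Note that $|\tau|^2=T_0$ and $|\tau-1|^2=1-T_0$. For $t_1\le D$ and any function with $|\theta(t)|\le1$, Eq. (18) and Cauchy–Schwarz give
$$
\begin{aligned}
\int_0^{t_1}\theta|a_0|^2dt&=T_0\int_0^{t_1}\theta|a_{-1}|^2dt+O(\varepsilon P),\\
\int_0^{t_1}\theta|b_{-1}|^2dt&=(1-T_0)\int_0^{t_1}\theta|a_{-1}|^2dt+O(\varepsilon P).
\end{aligned} \tag{19}
$$

*Step 3: transport.* Put $v_a=v$ and $v_b=-v$. Let $\chi_n(t)$ be a function of $(n-v_wt)/W$ with $C^2$ norm $O(1)$. Multiply the balance law for $w$ by $\chi_n$, sum by parts over $\Omega$, and integrate in time. Three errors arise.

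- Since $\dot\chi_n+v_w(\chi_{n+1}-\chi_n)=O(W^{-2})$, the bulk terms contribute $O(DP/W^2+DZ\sqrt P/W)$.
- The nonlinear term contributes $O(D^{3/2}\sqrt P/K+\Lambda_KD^{3/2}Z)$, by Lemma 5.
- The terms containing $y_0$ contribute $O(\varepsilon P)$, by Steps 1 and 2.

All three are $O(\varepsilon P)$ by (11). Thus
$$
\begin{aligned}
\Big[\sum_{n\ge0}\chi_n|w_n|^2\Big]_0^{t_1}&=v_w\int_0^{t_1}\chi_0|w_0|^2dt+O(\varepsilon P),\\
\Big[\sum_{n\le-1}\chi_n|w_n|^2\Big]_0^{t_1}&=-v_w\int_0^{t_1}\chi_0|w_{-1}|^2dt+O(\varepsilon P).
\end{aligned} \tag{20}
$$

Let $\xi=v(t_1-t)$ and $\theta(t)=h(\xi/W)$. We apply (20) four times, evaluating the initial terms by (16):

1. to $a$ on $n\le-1$, with $\chi_n=h((n+\xi)/W)$;
2. to $a$ on $n\ge0$, with the same weight;
3. to $b$ on $n\le-1$, with $\chi_n=h((\xi-n)/W)$;
4. to $a$ on $n\le-1$, with $\chi_n=h(-(n+\xi)/W)$, for which $\chi_0=0$.

Up to errors $O(\varepsilon P)$, the results are, respectively,
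$$
\begin{aligned}
v\int_0^{t_1}\theta|a_{-1}|^2dt&=P\Phi_+(t_1),\\
\sum_nh(n/W)|a_n(t_1)|^2&=v\int_0^{t_1}\theta|a_0|^2dt,\\
\sum_nh(-n/W)|b_n(t_1)|^2&=v\int_0^{t_1}\theta|b_{-1}|^2dt,\\
\sum_nh(-n/W)|a_n(t_1)|^2&=P\Phi_-(t_1).
\end{aligned} \tag{21}
$$

*Step 4: interference.* For $n\ne0$, Eq. (15) gives
$$
\bar a_nb_n-e^{-2iq}\bar a_{n-1}b_{n-1}=O\big(|y_n|(|a_{n-1}|+|b_n|)\big).
$$
Multiply by $h(\pm n/W)$, which vanishes at $n=0$, and sum by parts. Since $|1-e^{-2iq}|=v$,
$$
\sum_nh(\pm n/W)\,\bar a_nb_n=O(P/W+Z\sqrt P)=O(\varepsilon P).
$$
Together with (14), this lets us replace $|\psi_n|^2$ by $|a_n|^2+|b_n|^2$ in the sums of (9). Equations (18), (19) and (21) then prove (9).

Finally, choose $0\le h\le1$ with $h=0$ on $(-\infty,1]$ and $h=1$ on $[5,\infty)$. For $t\ge2|n_0|/v$, Lemma 1 shows that $1-\Phi_+$ and $\Phi_-$ are exponentially small in $W$. Hence $T\ge T_0-O(\varepsilon)$ and $R\ge1-T_0-O(\varepsilon)$. Since $R+T+L=1$ and $L\ge0$, Eq. (8) follows. ∎

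### E. Slow solitons

Reference [14] attributes wave-like splitting mainly to the soliton being wider than the defect. A large width alone does not suffice, as we now show. The idea of an energetic obstruction comes from the cubic continuum model [10,11], while the exponent $1/3$ below results from saturation. In this subsection the constants are independent of $q$.

**Theorem 2.** *Consider ground states with $P\to\infty$, launched as in (6). Suppose that $-\alpha_0\le\alpha\le\alpha_0/W$ and $q^2P\le\sigma e_P$, with $\sigma$ fixed. Take $\delta=\lfloor W\rfloor$. Along any sequence of times, however large, for which $L\to0$,*
$$
\limsup\,\big(R^{1/3}+T^{1/3}\big)\le1+\sigma .
$$

*Proof.* The thrust adds at most $q^2P$ to the energy. By (5), $H\le(1+\sigma+o(1))e_P$, and $e_P\asymp P/W^2$ by Lemma 1.

Since $|\psi_0|^2\le2\sqrt P\,\|\nabla\psi\|$ and $\alpha\le\alpha_0/W$, conservation of $H$ gives $\|\nabla\psi\|^2+U\lesssim P/W^2$ at all times. Comparing $|\psi_0|^2$ with the average of $|\psi_n|^2$ over $0\le n\le\delta$, we find
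$$
|\psi_0|^2\le LP/\delta+2\sqrt{LP}\,\|\nabla\psi\|=o(P/W).
$$
Consequently,
$$
\|\nabla\psi\|^2+U\le(1+\sigma+o(1))\,e_P. \tag{22}
$$

Put $\mu=\max(W,|\psi_0|)$ and $u_n=\max(|\psi_n|-\mu,0)$. Then $u_0=0$, $\|\nabla u\|\le\|\nabla\psi\|$ and $\mu^2=o(P/W)$. By concavity of the logarithm,
$$
\sum_n\min(|\psi_n|,\mu)^2\le\frac{\mu^2U}{\gamma\log(1+\mu^2)}\lesssim\mu^2W=o(P).
$$
Thus $u$ has power $(T+o(1))P$ on the right and $(R+o(1))P$ on the left.

Pass to a subsequence along which $T$ and $R$ converge, and suppose $\lim T>0$. Let $M$ be the number of sites $n>0$ with $u_n>0$. These sites contribute at least
$$
\gamma M\log(1+W^2)=\big(\tfrac23+o(1)\big)\gamma M\log P
$$
to $U$. The lowest Dirichlet eigenvalue on any set of $M$ sites is at least $2-2\cos\frac\pi{M+1}$. Since $\|\nabla u\|^2=o(P)$, we must have $M\to\infty$. The right half-line therefore contributes to the left side of (22) at least
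$$
(1-o(1))\Big[\frac{\pi^2TP}{M^2}+\frac23\gamma M\log P\Big]\ge(1-o(1))\,T^{1/3}e_P ,
$$
where we minimized over $M$.

The left half-line is treated in the same way. A side whose fraction tends to zero needs no estimate. Adding the two contributions and using (22) proves the claim. ∎

In particular, two separated halves can never appear if $\sigma<2^{2/3}-1\approx0.587$. The corresponding critical thrust is
$$
q_*=\sqrt{(2^{2/3}-1)\,e_P/P}\asymp\frac1W .
$$
For $q$ below a fixed fraction of $q_*$, this applies even to the impurities $|\alpha|=v$, for which the linear coefficient is exactly $1/2$.

## IV. Conclusions

We have proved that high-power SDNLS solitons split at a point impurity according to $T=v^2/(v^2+\alpha^2)$, for every thrust and either sign of the impurity. The fragments inherit the incoming density profile and speed, and equal splitting occurs at $|\alpha|=2C\sin q$. The trapped fraction vanishes in this limit, so the three-way splitting seen near the linear band in Ref. [14] does not persist at high power and fixed thrust. For almost every thrust, the law has a power-law error and holds well beyond the reach of the direct Duhamel estimate. It fails below an explicit thrust of order $1/W$.

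Theorem 1 concerns a finite time window. It does not show that the fragments relax to solitons, a process expected to take times of order at least $W^2$. Nor does it apply to the frequency $\omega=0.9$ simulated in Ref. [14]. We do not claim that the exponents $1/9$ and $27/25$ are optimal. Natural next questions are whether commensurate thrusts also give a power-law error, and what happens for thrusts between $W^{-1}$ and $W^{-\beta}$.
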